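\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,geometry,bbm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\hh}{\mathbbm{h}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\begin{center}
{\LARGE\bf Strict separation and global regularity for a non-local Cahn-Hilliard tumour growth model with chemotaxis and logarithmic potential\par}
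\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We study a non-local Cahn-Hilliard model of tumour growth with constant mobilities, logarithmic potential, chemotaxis and active transport, and with no viscous relaxation. In two and three dimensions, we prove that a regular solution which starts away from the pure phases is global, stays strictly separated from them, and has maximal $L^p$ regularity. The initial data, the bounded therapies and the chemotactic coefficient may be arbitrarily large. We require that the reaction terms vanish at the pure phases, and that the mass of the interaction kernel exceeds a threshold which does not depend on the data. The latter condition holds for all sufficiently concentrated kernels. The proof combines a one-sided maximum principle for a Riemann invariant with a Harnack argument, carried out backwards in time from a maximum point.
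\end{abstract}

\section{Introduction}

Phase-field models represent a tumour by a variable $\phi$, equal to $1$ in the tumour and to $-1$ in the healthy tissue, and couple it to the concentration $\sigma$ of a nutrient. In non-local models, cell adhesion is described by a convolution. We deal with the non-local version \cite{FLR,F} of the model of \cite{HZO}:
\begin{alignat}{2}
&\partial_t\phi-\Delta\mu=P(\phi)(\sigma+\chi(1-\phi)-\mu)-\hh(\phi)u\qquad&&\text{in }Q_T,\label{eq:phi}\\
&\mu=AF'(\phi)+Ba\phi-BJ\ast\phi-\chi\sigma&&\text{in }Q_T,\label{eq:mu}\\
&\partial_t\sigma-\Delta\sigma+\chi\Delta\phi=-P(\phi)(\sigma+\chi(1-\phi)-\mu)+v\qquad&&\text{in }Q_T,\label{eq:sigma}\\
&\partial_{\n}\mu=\partial_{\n}(\sigma-\chi\phi)=0&&\text{on }\partial\Omega\times(0,T),\\
&\phi(0)=\phi_0,\quad\sigma(0)=\sigma_0&&\text{in }\Omega.\label{ic}
\end{alignat}
Here $Q_T=\Omega\times(0,T)$, where $\Omega\subset\R^N$, $N=2,3$, is a bounded smooth domain. Convolutions are taken over $\Omega$, and $a=J\ast1$. The function $P$ regulates proliferation, $u$ and $v$ are therapies, and the terms containing $\chi$ model chemotaxis and active transport. We take the logarithmic potential
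\begin{equation}\label{Flog}
F(s)=\frac\theta2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big]-\frac{\theta_0}2s^2,\qquad0<\theta<\theta_0,
\end{equation}
which confines $\phi$ to the physical range. Higher regularity then depends on the \emph{strict separation property}, namely on a bound $|\phi|\le1-\delta$ with $\delta>0$.

For the non-local Cahn-Hilliard equation alone, strict separation was proved by Gal, Giorgini and Grasselli \cite{GGG} in two dimensions and by Poiatti \cite{P} in three (see also \cite{G}). For non-local tumour models with constant mobility, it has been obtained after adding a viscous term $\tau\partial_t\phi$ to the chemical potential, sometimes together with a second relaxation \cite{SS,Fv,GMS}. Degenerate mobilities, which compensate the singularity of $F$, are treated in \cite{FLR,FLS}. The work closest to ours is that of Fornoni \cite{F}. He proved that \eqref{eq:phi}--\eqref{ic} has local solutions of maximal $L^p$ regularity whenever $F$ is regular and $AF''+Ba\ge c_0>\chi^2$, and that they are global if $\chi=0$. He also identified two obstructions to going further. Cross-diffusion destroys the Alikakos-Moser iteration, and the proof of separation in \cite{P} does not readily adapt to reaction terms.

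The purpose of this paper is to treat chemotaxis and the logarithmic potential together, in three dimensions and without relaxation. Our main result, Theorem \ref{main}, gives global maximal regularity and strict separation for arbitrary regular separated data and bounded therapies, provided that $P$ and $\hh$ vanish at $\pm1$ and
\begin{equation}\label{threshold}
Ba(x)\ge A\theta_0+C_*(1+\chi^{10})\quad\text{in }\Omega,
\end{equation}
where $C_*$ depends only on $\Omega$. For every $\chi$, this holds once the kernel is sufficiently concentrated in the scaling that approximates the local model. Condition \eqref{threshold} is stronger than the parabolicity condition $c_0>\chi^2$, and we do not settle the range between the two.

The difficulty is that the principal part is a full $2\times2$ system with an unbounded coefficient. The nutrient is a singular integral of $\phi$, so the bound $|\phi|<1$ does not make it bounded. To bound it, one needs the oscillations of $\phi$ to be summable over all scales. But the constants in the scalar H\"older theory degenerate as $\phi$ approaches $\pm1$. A direct perturbation of the case $\chi=0$ therefore gives a restriction that depends on the solution.

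We avoid this by estimating the oscillations at a single point. Near $\phi=-1$, one of the Riemann invariants of the diffusion matrix is a subsolution. Hence a suitable modification of it has its maximum at a point where $\phi>-3/4$. Throughout the past of that point, $\phi$ is bounded from below in terms of the oscillation of the nutrient. A Harnack inequality turns this one-sided information into a two-sided estimate of H\"older type, which is uniform however close to $1$ the value of $\phi$ at that point may be. This bounds the maximum. The same estimate gives a Liouville theorem, from which regularity follows.

Several ingredients are classical. The use of left eigenvectors of a diffusion matrix goes back to Chueh, Conley and Smoller \cite{CCS} (see also \cite{K}). In the Harnack inequality we integrate the equation in time, as in the duality method of \cite{PS}, and localise as in the Chern-Levine-Nirenberg inequality \cite{CLN}. The choice of points in the Liouville theorem follows Ekeland's principle \cite{E}.

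The paper is organised as follows. Section \ref{sect:prel} contains the hypotheses, the main theorem and the first bounds. Section \ref{sect:contact} is devoted to the estimate at a maximum point. In Section \ref{sect:global} we deduce strict separation and global regularity.

\section{Preliminaries and main result}\label{sect:prel}

We write $W^{2,1}_p(Q_T)=W^{1,p}(0,T;L^p(\Omega))\cap L^p(0,T;W^{2,p}(\Omega))$ and $s_\pm=\max\{\pm s,0\}$. The distance between $z=(x,t)$ and $z'=(x',t')$ is $|z-z'|=(|x-x'|^2+|t-t'|)^{1/2}$. We assume the following.
\begin{enumerate}[font=\bfseries,label=A\arabic*.,ref=A\arabic*]
\item\label{A1} $A,B>0$, $\chi\ge0$, and $F$ is given by \eqref{Flog}.
\item $J\in W^{1,1}_{\rm loc}(\R^N)$ is even, and either belongs to $W^{2,1}_{\rm loc}(\R^N)$ or is admissible in the sense of \cite[Definition 1]{BRB}.
\item\label{A3} $P,\hh\in C^1([-1,1])$, $P\ge0$ and $P(\pm1)=\hh(\pm1)=0$.
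\item $u,v\in L^\infty(Q_T)$.
\item\label{A5} $\phi_0,\sigma_0\in W^{2-2/p,p}(\Omega)$ for some $p>N+2$, $\max|\phi_0|<1$, and the boundary conditions hold at $t=0$.
\end{enumerate}
Newtonian and Bessel kernels are admissible. The convolution with $J$ maps $L^\infty(\Omega)$ into $W^{1,\infty}(\Omega)$ and, by \cite[Lemma 2]{BRB}, $L^q(\Omega)$ into $W^{2,q}(\Omega)$ for $1<q<\infty$.

\begin{theorem}\label{main}
There is a constant $C_*$, depending only on $\Omega$, with the following property. If \ref{A1}--\ref{A5} and \eqref{threshold} hold, then for every $T>0$ problem \eqref{eq:phi}--\eqref{ic} has a unique solution such that
\[
\phi,\mu,\sigma\in W^{2,1}_p(Q_T)\qquad\text{and}\qquad\max_{\overline{Q_T}}|\phi|<1 .
\]
\end{theorem}

\begin{remark}
Let $J_1\ge0$ be smooth, radial, compactly supported and non-zero. For $J(x)=\ell^{-N-2}J_1(x/\ell)$ we have $a\ge c\ell^{-2}$. Thus, given $\chi$, $A$, $B$ and $F$, Theorem \ref{main} applies for all small $\ell$, with a bound on $\ell$ that is independent of $\phi_0,\sigma_0,u,v,P,\hh$ and $T$. Hypothesis \ref{A3} includes $P(s)=P_0(1-s^2)$, but excludes proliferation functions that are positive at $s=1$.
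\end{remark}

It is convenient to set
\begin{gather*}
w=\sigma-\chi\phi,\qquad f=\chi w,\qquad\eps=\chi^2,\qquad K=BJ\ast\phi,\qquad\vartheta=A\theta,\\
\beta(x)=Ba(x)-A\theta_0-\eps,\qquad b(x)=\beta(x)+\vartheta,\qquad g(x,s)=\vartheta\artanh s+\beta(x)s .
\end{gather*}
A prime denotes the derivative in $s$, so that $g'=\beta+\vartheta/(1-s^2)\ge b$. If $C_*\ge2$, then \eqref{threshold} gives $\beta\ge\frac12C_*(1+\eps^5)$. The system becomes
\begin{equation}\label{sys}
\partial_t\phi=\Delta\mu+S_1,\qquad\partial_tw=\Delta w-\chi\partial_t\phi+S_2,\qquad\mu=g(x,\phi)-K-f,
\end{equation}
with $\partial_{\n}\mu=\partial_{\n}w=0$, $S_1=P(\phi)(w+\chi-\mu)-\hh(\phi)u$ and $S_2=v-P(\phi)(w+\chi-\mu)$. In particular, $V=(\mu,w)$ solves
\begin{equation}\label{sysV}
\partial_tV=\mathsf M\big(\Delta V+(S_1,S_2)\big)-(\partial_tK,0),\qquad\mathsf M=\begin{pmatrix}g'+\eps&-\chi\\-\chi&1\end{pmatrix}>0 .
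\end{equation}

For regular potentials, \cite[Theorem 3.10]{F} provides a unique local $W^{2,1}_p$ solution, which can be continued as long as $(\phi,\sigma)$ is bounded in $W^{2-2/p,p}(\Omega)$. We apply it after modifying $F$, $P$ and $\hh$ outside $[-1+\delta,1-\delta]$, in such a way that $F$ is quadratic at infinity and $\min F''$ does not decrease. This gives a unique solution of our problem on a maximal interval $[0,T^*)$, $T^*\le T$, which is separated and of class $W^{2,1}_p$ on compact subintervals. To prove Theorem \ref{main}, it suffices to show that both properties hold up to $T^*$.

We deal with the boundary by reflection. Let $X$ be the compact manifold obtained by gluing two copies of $\overline\Omega$ along $\partial\Omega$ in normal coordinates. Its metric is Lipschitz, and we still write $|x-x'|$ for the distance and $\Delta$ for the Laplacian. Even reflection preserves $W^{2,q}$ regularity under the Neumann condition, so \eqref{sys} and \eqref{sysV} hold on $X$. We shall also allow $X=\R^N$. In both cases there is $r_0>0$ such that every ball of radius at most $10r_0$, rescaled to unit size, lies in a chart where the metric is close to the Euclidean one in the Lipschitz norm. The heat kernel $H$ satisfies, for $0<t\le2$,
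\begin{equation}\label{kernel}
\begin{split}
|\partial_tH(t,x,x')|&\le Ct^{-\frac N2-1}e^{-c|x-x'|^2/t},\\
|\partial_tH(t_1,x_1,x')-\partial_tH(t,x,x')|&\le C\Big(\frac{|z_1-z|^2}{t}\Big)^{1/4}t^{-\frac N2-1}e^{-c|x-x'|^2/t}\quad\text{if }|z_1-z|^2\le\frac t4 .
\end{split}
\end{equation}
These follow from the Gaussian upper bound \cite{SC} and interior estimates. For functions vanishing before some time, we define
\[
\T=\partial_t(\partial_t-\Delta)^{-1}.
\]
This operator is bounded on $L^q$ for $1<q<\infty$ by maximal regularity \cite{L}. Its kernel off the diagonal is $\partial_tH$.

\begin{lemma}\label{basic}
The following hold on $Q_{T^*}$.
\begin{enumerate}[label=\upshape(\alph*)]
\item $|S_1|\le C(1-\phi^2)(1+|\mu|+|w|)$ and $|S_1|+|S_2|\le C(1+|w|)$.
\item $w\in L^\infty(0,T^*;L^2(\Omega))\cap L^q(Q_{T^*})$ for all $q<\infty$, and $w$ is bounded if $\chi=0$.
\item $K$ is bounded, Lipschitz in $x$ and $\frac13$-H\"older in $t$, and $\partial_tK\in L^2(0,T^*;L^6(\Omega))$.
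\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \ref{A3}, since $(1-\phi^2)|\mu|\le C(1+|w|)$. The free energy
\[
\mathcal F=\int_\Omega\Big(AF(\phi)+\frac{\sigma^2}2+\chi\sigma(1-\phi)\Big)+\frac B4\int_\Omega\int_\Omega J(x-y)(\phi(x)-\phi(y))^2
\]
satisfies
\[
\ddt\mathcal F+\int_\Omega\big(|\nabla\mu|^2+|\nabla w|^2+P(\phi)(w+\chi-\mu)^2\big)=\int_\Omega\big(v(w+\chi)-\hh(\phi)u\mu\big).
\]
The right-hand side is at most $C(1+\|w\|_2^2)$. By Gronwall's lemma, $w\in L^\infty(0,T^*;L^2(\Omega))$ and $\nabla\mu\in L^2(Q_{T^*})$. Next, $w_1=-\chi\T\big((\phi-\phi_0)1_{t>0}\big)$ belongs to every $L^q$. The difference $w-w_1$ solves the heat equation with bounded initial datum and source $S_2$, so it is bounded, by (a) and Duhamel's formula. This proves (b). Finally,
\begin{equation}\label{Kt}
\partial_tK=B\sum_i\partial_iJ\ast\partial_i\mu+BJ\ast S_1
\end{equation}
belongs to $L^2(0,T^*;L^6(\Omega))$. Interpolation with the uniform Lipschitz bound on $K(t)$ gives the H\"older continuity in time.
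\end{proof}

\section{Estimates at a maximum point}\label{sect:contact}

In this section $C$ depends only on $X$, unless a further dependence is indicated by subscripts.

\subsection{A Harnack inequality}

We work in a rescaled chart as above, with coordinate balls $B_j$ of radius $j$. Given times with $\frac12\le s_1<s_2$ and $s_2+\frac12\le s_3<s_4\le8$, we put
\[
\Cy=B_8\times(0,s_4),\qquad\Cy^-=B_3\times(s_1,s_2),\qquad\Cy^+=B_3\times(s_3,s_4).
\]
Let $G\in C^{1,1}_{\rm loc}(-\infty,1)$ satisfy
\begin{equation}\label{G}
G(s)=s\ \text{ for }s\le0,\qquad G'\ge\tfrac13,\qquad G'\le2\ \text{ on }[0,\tfrac12],\qquad G(1^-)=+\infty .
\end{equation}
It is essential that the next estimate does not involve any upper bound for $G'$ above the level $\frac12$.

\begin{lemma}\label{harnack}
Let $\xi\in C(\overline\Cy)$, $\xi<1$, solve $\partial_t\xi=\Delta(G(\xi)+E)+S$, where $G(\xi)+E\in W^{2,1}_p(\Cy)$ and $S\in L^2(\Cy)$. Then, for every $Q^+\subset\Cy^+$ of positive measure,
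\[
\|\xi_+\|_{L^2(\Cy^-)}\le C|Q^+|^{-1/2}\big(\|\xi_+\|_{L^2(Q^+)}+\mathcal E\big),\qquad\mathcal E:=\|E\|_{L^2(\Cy)}+\|S\|_{L^2(\Cy)}+\|\xi_-\|_{L^2(\Cy)} .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: removal of the errors.} Let $\xi^0$ be the weak solution of $\partial_t\xi^0=\Delta G(\xi^0)$ in $\Cy$, with $\xi^0(0)=\xi(0)$ and $G(\xi^0)=G(\xi)+E$ on the lateral boundary. By the maximum principle it takes values in a compact subset of $(-\infty,1)$. Hence $G(\xi^0)$ is locally of class $W^{2,1}_q$ for all $q$ \cite{LSU}. We test the difference of the equations by $(-\Delta)^{-1}(\xi-\xi^0)$, with Dirichlet conditions. Since $G'\ge\frac13$, we obtain $\|\xi-\xi^0\|_{L^2(\Cy)}\le C\mathcal E$. As $\xi^0_-$ is a subsolution of the heat equation,
\[
\eta:=\sup_{B_7\times(1/8,s_4)}\xi^0_-\le C\mathcal E .
\]
We may suppose that $\eta\le1$, because $\xi_+\le1$. Then $\zeta=\xi^0+\eta$ takes values in $[0,2]$ and solves $\partial_t\zeta=\Delta\tilde G(\zeta)$, where $\tilde G(s)=G(s-\eta)-G(-\eta)$ obeys the derivative bounds in \eqref{G}. It is enough to prove that
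\begin{equation}\label{goalH}
\|\zeta\|_{L^2(\Cy^-)}\le C\delta\qquad\text{for every }\delta>\inf_{\Cy^+}\zeta ,
\end{equation}
and we may suppose that $\delta$ is small.

\emph{Step 2: a bound for the time integral of $\tilde G(\zeta)$.} The function $\min\{\zeta,\frac12\}$ is a non-negative supersolution of a linear equation in divergence form with coefficient in $[\frac13,2]$. The lower bound for its Green function \cite{A} gives $\int_{B_6}\zeta(t)\le C\delta$ for $\frac18\le t\le s_2$. Let $U(t)$ solve $\Delta U=\zeta$ in $B_6$ with zero boundary values. Then $U\le0$ and $\|U(t)\|_{L^1(B_6)}\le C\delta$. The function $\mathcal H=\tilde G(\zeta)-\partial_tU$ is harmonic in $x$, with non-negative boundary values. So $\mathcal H(x,t)$ is comparable to $\mathcal H(0,t)$ for $x\in\overline{B_5}$. Consider the Lipschitz function
\[
\Xi(t)=\max_{\overline{B_5}}\big(U(x,t)-C_0\delta|x|^2\big).
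\]
Since $\sup_{B_1}U\ge-C\delta$, for $C_0$ large we have $-2C_0\delta\le\Xi\le0$, and the maximum is attained only in the interior. At a maximum point $\zeta=\Delta U\le C\delta\le\frac12$, whence $\tilde G(\zeta)\le C\delta$. Therefore $\Xi'(t)\le C\delta-c\mathcal H(0,t)$ for almost every $t$, and
\[
\int_{1/8}^{s_2}\mathcal H(x,t)\,\mathrm dt\le C\delta\qquad\text{for }x\in B_5 .
\]

\emph{Step 3: the $L^2$ bound.} The function $Y=U+\int_{1/8}^t\mathcal H$ satisfies
\[
\Delta Y=\zeta\ge0,\qquad\partial_tY=\tilde G(\zeta)\ge\tfrac13\Delta Y,\qquad Y\le C\delta\ \text{ in }B_5,\qquad\|Y(t)\|_{L^1(B_5)}\le C\delta .
\]
The local bound for the subsolution $Y_-$ gives $|Y|\le C_0'\delta$ in $B_4\times[\frac14,s_2]$. Since $Y$ is subharmonic, Caccioppoli's inequality gives $\|\nabla Y(s_1)\|_{L^2(B_{7/2})}\le C\delta$. Choose a smooth $Y_0(x)$, equal to $-2C_0'\delta$ in $B_3$ and to $2C_0'\delta$ outside $B_{7/2}$, with $|\nabla Y_0|+|\Delta Y_0|\le C\delta$. Let $\Lambda$ be smooth and convex, with $\Lambda=0$ on $(-\infty,0]$ and $\Lambda'=1$ on $[C_0'\delta,\infty)$. Then $Z=\Lambda(Y-Y_0)$, considered in $B_4$, is supported in $\overline{B_{7/2}}$, and $\partial_tZ\ge0$. Hence
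\[
\frac12\ddt\int_{B_4}|\nabla Z|^2=-\int_{B_4}\partial_tZ\,\Delta Z\le-\int_{B_4}\Lambda'(Y-Y_0)^2\,\partial_tY\,(\zeta-\Delta Y_0).
\]
We integrate over $(s_1,s_2)$ and find
\[
\iint_{\Cy^-}\zeta\,\tilde G(\zeta)\le C\delta^2+C\delta\int_{B_4}\big(Y(s_2)-Y(s_1)\big)\le C\delta^2 .
\]
This implies \eqref{goalH}.
\end{proof}

\subsection{A weighted estimate for the nutrient}

Fix a point $z_*=(x_*,0)$, parameters $d\ge1$ and $\kappa\ge5$, and $\alpha=1/40$. Later $d$ will be the diffusivity of $\phi$ at $z_*$. To each $z=(x,t)$ with $t<0$ we associate
\[
\tau=-t,\qquad R=|z-z_*|,\qquad y^2=\frac{|x-x_*|^2}{d\tau},\qquad r^2=\frac{\tau}{100(1+y^2)} .
\]
We use two cylinders, adapted to the diffusivities $1$ and $d$, and two weights:
\begin{alignat*}{2}
\Q(z)&=B_r(x)\times(t-r^2,t+r^2),\qquad&\omega(z)&=R^{4\alpha}\tau^{-\alpha}e^{\kappa y^2},\\
\Q_d(z)&=B_{\sqrt d\,r}(x)\times(t-r^2,t+r^2),\qquad&W(z)&=(d\tau)^\alpha(1+y^2)^{2\alpha}e^{\kappa y^2}.
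\end{alignat*}
Since $R^2=\tau(1+dy^2)$, we have
\begin{equation}\label{weights}
R^{2\alpha}\le\omega,\qquad d^{-\alpha}W\le\omega\le d^\alpha W .
\end{equation}
Moreover $|\partial_t(r^2)|\le1$ and $|\nabla r|\le1$, so that $r(z')\le C(r(z)+|z-z'|)$. For $q\in\{2,10\}$ we define
\[
[\psi]_q=\sup_z\ \omega(z)^{-2/q}\Big(\fint_{\Q(z)}|\psi|^q\Big)^{1/q}.
\]
If $\mathcal O\subset X\times(-\infty,0)$ is bounded and $\mathcal O^*=\bigcup_{z\in\mathcal O}\Q(z)$, Vitali's covering lemma gives
\begin{equation}\label{cover}
\iint_{\mathcal O}|\psi|^k\le C\,[\psi]_q^k\,|\mathcal O^*|\sup_{\mathcal O}\omega^{2k/q},\qquad k\in\{1,q\}.
\end{equation}
Given $\tau_*\in(0,1]$, we denote by $1_*$ the characteristic function of $\{\tau<\tau_*/2\}$.

\begin{lemma}\label{Tlemma}
Let $\psi$ be bounded, zero for $\tau>\tau_*$, and H\"older continuous for $\tau\le\tau_*$, with $\psi(z_*)=0$. If $d\ge C\kappa$, then for $q\in\{2,10\}$
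\[
|\T\psi(z_*)|+\big[1_*(\T\psi-\T\psi(z_*))\big]_q\le C_\kappa[\psi]_q ,
\]
where $C_\kappa$ does not depend on $d$ or $\tau_*$.
\end{lemma}

\begin{proof}
Let $[\psi]_q=1$ and fix $z$ with $\tau\le\tau_*$. We cut the past into the slab $I_0=\{t-2r^2<t'<t+r^2\}$ and the slabs $I_j=\{t-2s<t'\le t-s\}$, $j\ge1$, where $s=2^jr^2$. For $z'\in I_j$, $j\ge1$, the Cauchy-Schwarz inequality gives
\[
y(z')^2\le\frac{(|x-x_*|+|x-x'|)^2}{d(\tau+s)}\le\frac{\tau y^2}{\tau+s/2}+\frac{2|x-x'|^2}{ds}.
\]
On $I_0$, with $s=r^2$, we have instead $y(z')^2\le y^2+C+C|x-x'|^2/(ds)$, because $y^2r^2\le\tau$. So in all cases
\[
\omega(z')\le C_\kappa\,\omega_j\Big(1+\frac{|x-x'|^2}s\Big)e^{C\kappa|x-x'|^2/(ds)},\qquad\omega_j:=\frac{(R^2+s)^{2\alpha}}{(\tau+s)^\alpha}\exp\Big(\frac{\kappa\tau y^2}{\tau+s/2}\Big).
\]
We apply \eqref{cover} to the part of $I_j$ where $k-1\le|x-x'|/\sqrt s<k$, on which $r(z')\le Ck\sqrt s$, and sum over $k\ge1$. For $d\ge C\kappa$ this gives
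\begin{equation}\label{slab}
s^{-\frac N2-1}\iint_{I_j}e^{-c|x-x'|^2/s}|\psi(z')|\,\mathrm dz'\le C_\kappa\,\omega_j^{2/q}.
\end{equation}
The same argument, centred at $z_*$, gives for every $s>0$
\begin{equation}\label{slab0}
s^{-\frac N2-1}\iint_{\{s\le-t'\le2s\}}e^{-c|x_*-x'|^2/s}|\psi(z')|\,\mathrm dz'\le C_\kappa s^{2\alpha/q}.
\end{equation}
Since $\psi(z_*)=0$, the value $\T\psi(z_*)$ is the absolutely convergent integral of $\psi$ against $\partial_tH$. Summing \eqref{slab0} over dyadic $s\le1$ bounds it.

We now estimate $\T\psi-\T\psi(z_*)$ on $\Q(z)$. Let $j_0$ be the first index with $2^{j_0}r^2\ge100R^2$. The part of $\psi$ in $I_0\cap\{|x-x'|<2r\}$ contributes at most $C_\kappa\omega(z)^{2/q}$ to the $L^q$ mean of $\T\psi$, by \eqref{cover} and the boundedness of $\T$. By \eqref{kernel} and \eqref{slab}, the rest of $I_0\cup\dots\cup I_{j_0-1}$ contributes pointwise at most $C_\kappa\sum_{j<j_0}\omega_j^{2/q}$. For these $j$,
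\[
\frac{\omega_j}{\omega(z)}\le C\Big(1+\frac s\tau\Big)^{-\alpha}\exp\Big(-\frac{\kappa y^2s}{2\tau+s}\Big).
\]
The first factor decays geometrically for $s\ge\tau$. For $s\le\tau$ we have $y^2s/\tau\ge2^j/100-1$, so the second factor decays. The sum is therefore at most $C_\kappa\omega(z)^{2/q}$.

By \eqref{slab0}, the times $t'>t-2^{j_0}r^2$ contribute at most $C_\kappa R^{4\alpha/q}$ to $\T\psi(z_*)$. For the earlier times we subtract the two kernels. By \eqref{kernel} and \eqref{slab0}, the result is at most $C_\kappa\sum(R^2/s)^{1/4}s^{2\alpha/q}\le C_\kappa R^{4\alpha/q}$, where the sum runs over dyadic $s\ge R^2$. We conclude by \eqref{weights}.
\end{proof}

\subsection{From a one-sided to a two-sided bound}

Here $\beta$ is a constant, and $g$ and $b$ are defined as in Section \ref{sect:prel}. We consider a locally Lipschitz function $\Pi:(-1,1)\to\R$ such that
\begin{equation}\label{Pi}
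\Pi'(s)\ge\tfrac b2(1-s)^{-4/5}\ \text{ on }(-1,1),\qquad\Pi'\ge\tfrac12g'\ \text{ on }(-1,-\tfrac12).
\end{equation}
A subscript $*$ on a function denotes its value at $z_*$.

\begin{proposition}\label{key}
There are $C_1\ge4$ and $\kappa\ge5$, depending only on $X$, such that the following holds whenever $\beta\ge C_1(1+\eps^5)$. Let $\phi,f,\mu$ be defined on $X\times[-\tau_*,0]$, with $|\phi|<1$, $\phi$ uniformly $2\alpha$-H\"older continuous, $\mu$ locally in $W^{2,1}_p$, and $\phi_*\ge-\frac34$. Put $\psi=(\phi-\phi_*)1_{\tau\le\tau_*}$ and $\ell=L\min\{1,R\}^{2\alpha}$, with $L\ge1$. Assume that, for $\tau<\tau_*/2$,
\begin{enumerate}[label=\upshape(\roman*)]
\item $\partial_t\phi=\Delta\mu+S$ with $\|S\|_{L^5}\le L$, and $|\mu-\mu_*-g(\phi)+g(\phi_*)+f-f_*|\le\ell$;
\item $f_1=f+\eps\T\psi$ satisfies $|f_1(z_*)|\le L$ and $|f_1-f_1(z_*)|\le\ell$;
\item $f-\Pi(\phi)\le f_*-\Pi(\phi_*)+\ell$.
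\end{enumerate}
Then, with $d=g'(\phi_*)$,
\[
|f_*|+[\psi]_{10}+[1_*(f-f_*)]_{10}\le C_L ,
\]
where $C_L$ depends only on $X$, $L$, $\tau_*$, $\eps$ and an upper bound for $b$.
\end{proposition}

\begin{proof}
Set $\rho=1-\phi_*$ and $\xi=\psi/\rho<1$. Since $\beta\ge0$ and $\phi_*\ge-\frac34$,
\begin{equation}\label{drho}
b\le d\le4b/\rho .
\end{equation}
Define $G(s)=(g(\phi_*+\rho s)-g(\phi_*))/(d\rho)$ for $0\le s<1$, and $G(s)=s$ for $s\le0$. The formula for $g'$ shows that \eqref{G} holds. We are going to bound
\[
\A=\sup_z\ W(z)^{-1}\Big(\fint_{\Q_d(z)}\xi_+^2\Big)^{1/2}.
\]
Both $\A$ and $[\psi]_q$ are finite, by the H\"older continuity of $\phi$. We first let $\kappa$ be arbitrary, and take $C_1$ large in terms of it.

\emph{Step 1: the nutrient and $\psi_-$ are controlled by $\A$.} Let $\zeta=1_*(|f-f_*|+\ell)$. By (ii) and Lemma \ref{Tlemma},
\[
[\zeta]_q\le C_\kappa\eps[\psi]_q+C_L .
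\]
Where $\tau<\tau_*/2$, hypothesis (iii) gives $\Pi(\phi_*)-\Pi(\phi)\le\zeta$. Integrating \eqref{Pi}, we find
\begin{equation}\label{cold}
\psi_-\le\frac{4\zeta}b,\qquad\psi_-\le C\Big(\rho^{4/5}\frac\zeta b+\frac{\zeta^5}{b^5}\Big),\qquad g(\phi_*)-g(\phi)\le2\zeta+2d\psi_- .
\end{equation}
For the last inequality we also used that $g'\le2d$ between $-\frac12$ and $\phi_*$ when $\phi_*>-\frac12$. Where $\tau\ge\tau_*/2$, we simply use $|\psi|\le2$. Thus $[\psi_-]_q\le C_\kappa\eps b^{-1}[\psi]_q+C_L$, and $C_\kappa\eps b^{-1}\le\frac12$ if $C_1$ is large. On the other hand $\xi_+^q\le\xi_+^2$ and $|\Q_d(z)|\le Cd^{3/2}|\Q(z)|$. In view of \eqref{weights}, we obtain
\begin{equation}\label{step1}
[\psi]_q\le C\rho\big(d^{\frac34+\alpha}\A\big)^{2/q}+C_L,\qquad[\zeta]_q\le C_\kappa\eps\rho\big(d^{\frac34+\alpha}\A\big)^{2/q}+C_L .
\end{equation}

\emph{Step 2: moving towards $z_*$.} Let $z$ be such that $\tau\le\tau_*/10$ and $d\tau\le r_0^2$, and let $\nu\in(0,\frac13)$ be a parameter. We choose a later point $z'$, a time unit $\lambda$, and a cylinder $\Cy$ of radius $8\sqrt{d\lambda}$.

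If $y\le1$, we take $z'=(x_*,-\nu\tau)$ and $\lambda=\tau$. The cylinder $\Cy$ has centre $x_*$ and time interval $(-2\tau,-\nu\tau/2)$. In this case $W(z')\le\nu^\alpha W(z)$.

If $y>1$, we take $z'=(x',t+4r^2)$, where $x'$ lies on a shortest path from $x$ to $x_*$ and $|x-x'|=\sqrt d\,r$. We put $\lambda=r^2$, and $\Cy$ has centre $x$ and time interval $(t-2r^2,t+6r^2)$. Now
\[
y(z')^2=y^2\Big(1-\frac1{10y\sqrt{1+y^2}}\Big)^2\Big(1-\frac1{25(1+y^2)}\Big)^{-1}.
\]
Hence $0.86y^2\le y(z')^2\le y^2-\frac1{20}$. It follows that $W(z')\le e^{-\kappa/20}W(z)$ and $\frac12r^2\le r(z')^2\le1.2r^2$.

In both cases, we rescale space by $\sqrt{d\lambda}$ and time by $\lambda$. Then $\Cy$ becomes a cylinder as in Lemma \ref{harnack}, with $\Q_d(z)\subset\Cy^-$ and $\Q_d(z')\subset\Cy^+$ for suitable $s_1,s_2,s_3$. The rescaled measures satisfy $|\Q_d(z)|\ge c$ and $|\Q_d(z')|\ge c_\nu$. The equation becomes
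\[
\partial_t\xi=\Delta(G(\xi)+E)+\frac\lambda\rho S,\qquad E=\frac{\mu-\mu_*}{d\rho}-G(\xi).
\]
By (i) and \eqref{cold},
\[
|E|+\xi_-\le C\Big(\frac\zeta{d\rho}+\frac\zeta{b\rho^{1/5}}+\frac{\zeta^5}{b^5\rho}\Big).
\]
In the original variables, $\omega\le C_{\kappa,\nu}d^\alpha W(z)$ and $r^2\le C\lambda$ throughout $\Cy$, so that $|\Cy^*|\le C|\Cy|$. We use \eqref{cover} and \eqref{step1}, with $q=2$ and $q=10$. Since $\frac34+2\alpha=\frac45$,
\[
\Big(\fint_\Cy\zeta^{2k}\Big)^{1/2}\le\big(C_{\kappa,\nu}(\eps\rho)^kd^{4/5}\A+C_Ld^\alpha\big)W(z),\qquad k\in\{1,5\}.
\]
By H\"older's inequality, the $L^2$ mean of $\lambda S/\rho$ on $\Cy$ is at most $CL\lambda^{1/2}/\rho\le CLW(z)/\rho$. Using \eqref{drho} and $\eps\le b$, we see that the error in Lemma \ref{harnack} satisfies
\[
\mathcal E\le\big(C_{\kappa,\nu}\,\eps b^{-1/5}\A+C_L\rho^{-2}\big)W(z).
\]
That lemma, with $Q^+=\Q_d(z')$, now gives
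\begin{equation}\label{step2}
W(z)^{-1}\Big(\fint_{\Q_d(z)}\xi_+^2\Big)^{1/2}\le\Big(C_2\max\{\nu^\alpha,e^{-\kappa/20}\}+C_{\kappa,\nu}\,\eps b^{-1/5}\Big)\A+C_L\rho^{-2},
\end{equation}
where $C_2$ is independent of $\kappa$ and $\nu$.

\emph{Step 3: conclusion.} We fix $\kappa$ and $\nu$, and then $C_1$, so that the coefficient of $\A$ in \eqref{step2} is at most $\frac12$. For the points $z$ excluded in Step 2, the left-hand side is at most $C_L$, because $\xi_+\le1$ and $W\ge(d\tau)^\alpha$. Hence $\A\le C_L\rho^{-2}$. By \eqref{step1} and \eqref{drho},
\[
[\psi]_{10}\le C_L\rho^{1-\frac4{25}-\frac25}+C_L\le C_L .
\]
The remaining bounds follow from (ii) and Lemma \ref{Tlemma}.
\end{proof}

\section{Strong global well-posedness}\label{sect:global}

From now on, $C_1$ is the larger of the constants of Proposition \ref{key} for the double of $\Omega$ and for $\R^N$, and $C_*=2C_1$. The constants $C$ may now depend on all the data and on $T^*$.

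\subsection{A Riemann invariant}

For $-1<s\le-\frac12$, let $m(x,s)$ be the positive root of $\eps m^2+(g'-1+\eps)m=1$. We put $\gamma=1-\eps m$ and $\lambda=\gamma/m$, so that
\begin{equation}\label{eig}
\lambda+\gamma=g',\qquad\lambda+\eps=\frac1m,\qquad0<\gamma\le1 .
\end{equation}
These relations say that $(-\lambda,1)$ is a left eigenvector of the diffusion matrix in the variables $(\phi,f)$. The root $m$ is a smooth function of $1/g'=(1-s^2)/(\vartheta+\beta(1-s^2))$, with positive derivative, and it vanishes with $1/g'$. Writing $\varrho=1+s$, we therefore have
\begin{equation}\label{mbounds}
c\varrho\le m\le C\varrho,\qquad c\le m'\le C,\qquad|m''|\le C,\qquad|\nabla_xm|\le C\varrho^2,\qquad|\nabla_xm'|\le C\varrho .
\end{equation}
In particular $c/\varrho\le\lambda\le C/\varrho$ and $\lambda'<0$. Define
\[
\Pi_0(x,s)=\begin{cases}g(x,s)-\displaystyle\int_{-1}^s\gamma(x,s')\,\mathrm ds',&s\le-\frac12,\\[2mm]\Pi_0(x,-\tfrac12)+b(x)\displaystyle\int_{-1/2}^s(1-s')^{-4/5}\,\mathrm ds',&s\ge-\frac12,\end{cases}
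\]
and $\Pi(x,s)=\Pi_0(x,s)+\min\{\frac14,(s+\frac12)_-\}$. Both functions are bounded for $s\ge-\frac34$ and are Lipschitz in $x$, uniformly in $s$. Since $\lambda\ge g'-1$ and $g'\ge4$, each $\Pi(x,\cdot)$ satisfies \eqref{Pi}. Finally, we set
\[
\Theta_0=f+K-\Pi_0(x,\phi),\qquad\Theta=f+K-\Pi(x,\phi).
\]
Thus $\Theta\le\Theta_0$ everywhere, $\Theta=\Theta_0$ where $\phi\ge-\frac12$, and $\Theta=\Theta_0-\frac14$ where $\phi\le-\frac34$.

Where $\phi<-\frac12$, we have $\Theta_0=-\mu+\int_{-1}^\phi\gamma$. With $\varrho=1+\phi$, equations \eqref{sys} and \eqref{eig} give there
\begin{gather}
m\,\partial_t\Theta_0=-\partial_t\phi+m(\Delta f+\chi S_2+\partial_tK),\label{Thetat}\\
\nabla\mu=\gamma\nabla\phi-\nabla\Theta_0+O(\varrho),\qquad\nabla f=\lambda\nabla\phi+\nabla\Theta_0+O(1).\label{grads}
\end{gather}
The next lemma is a maximum principle for $\Theta_0$ in this region, up to a small error.

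\begin{lemma}\label{maxprinc}
Assume that $\inf_{t<T^*}\int_\Omega(1+\phi(t))>0$. There are $\delta_0\in(0,\frac14)$ and $M_0$ with the following property. If $t_1<T^*$ and $M:=\max_{\overline{Q_{t_1}}}\Theta_0\ge M_0$, then $\overline{Q_{t_1}}$ contains a point where $\phi\ge-\frac12$ and $\Theta_0>M-\delta_0$.
\end{lemma}

\begin{proof}
Suppose that there is no such point. For $k\in[M-\delta_0,M]$, the function $\eta=(\Theta_0-k)_+$ is at most $\delta_0$ and vanishes where $\phi\ge-\frac12$. It also vanishes at $t=0$ if $M_0$ is large. By \eqref{Thetat} and the Neumann conditions,
\begin{align*}
\ddt\int_\Omega m\eta^2&=\int_\Omega\nabla(2\eta-m'\eta^2)\cdot\nabla\mu-2\int_\Omega\nabla(m\eta)\cdot\nabla f\\
&\quad+\int_\Omega\big((m'\eta^2-2\eta)S_1+2m\eta(\chi S_2+\partial_tK)\big).
\end{align*}
We insert \eqref{grads} and use \eqref{mbounds}. Since $m\lambda=\gamma$, the cross terms cancel in the leading part:
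\[
2\nabla\eta\cdot(\nabla\mu-m\nabla f)\le-2|\nabla\eta|^2+C\varrho|\nabla\eta| .
\]
Since $m'>0$, the next term has a good sign:
\[
-2\eta\nabla m\cdot\nabla f\le-c\,\frac\eta\varrho|\nabla\phi|^2+C\eta\big(|\nabla\phi||\nabla\eta|+|\nabla\phi|+\varrho|\nabla\eta|+\varrho\big).
\]
Finally,
\[
-\nabla(m'\eta^2)\cdot\nabla\mu\le C\eta\big(|\nabla\eta|+\eta|\nabla\phi|+\eta\varrho\big)\big(|\nabla\eta|+|\nabla\phi|+\varrho\big).
\]
Fix $\delta_0$ small. By Young's inequality, the sum of these three terms is at most $-|\nabla\eta|^2+C\varrho1_{\eta>0}$. By Lemma \ref{basic}, the source terms are at most $C\varrho\eta\Sigma$, where
\[
\Sigma=(1+|\mu|+|w|+|\partial_tK|)1_{\phi<-1/2}.
\]
The function $j(t)=\|\varrho^{1/6}\Sigma(t)\|_6$ belongs to $L^2(0,T^*)$, because $\varrho^{1/6}|F'(\phi)|$ is bounded where $\phi<-\frac12$.

Put $\nu_k(t)=\int_\Omega\varrho1_{\eta>0}$. The assumption of the lemma and the Sobolev-Poincar\'e inequality give $\|\eta\|_6^2\le C(\|\nabla\eta\|_2^2+\nu_k)$. Moreover $\int_\Omega\varrho\eta\Sigma\le Cj\|\eta\|_6\nu_k^{2/3}$. Consequently
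\begin{equation}\label{Yk}
Y_k:=\sup_{t\le t_1}\int_\Omega\varrho\eta^2+\int_0^{t_1}\|\eta\|_6^2\le C\int_0^{t_1}\nu_k+C\sup_{t\le t_1}\nu_k^{4/3},
\end{equation}
with $C$ independent of $t_1$ and $M$. For $k<l\le M$, Chebyshev's inequality gives
\[
\nu_l\le\frac{Y_k}{(l-k)^2},\qquad\nu_l^{1/3}\le\frac{C\|(\Theta_0-k)_+\|_6^2}{(l-k)^2}.
\]
It follows that $Y_l\le C(l-k)^{-10/3}\big(Y_k^{4/3}+Y_k^{5/3}\big)$. By De Giorgi's iteration, $Y_{M-\delta_0/2}=0$ as soon as $Y_{M-\delta_0}$ is below a constant independent of $t_1$ and $M$. But $\varrho\Theta_0^2\le C(1+w^2)$ where $\phi<-\frac12$, so $\nu_k\le Ck^{-2}$. By \eqref{Yk}, the smallness condition holds for $M_0$ large. Then $\Theta_0\le M-\delta_0/2$ in $Q_{t_1}$, contrary to the definition of $M$.
\end{proof}

\subsection{Strict separation}

\begin{theorem}\label{separation}
The functions $\mu$ and $w$ are bounded on $Q_{T^*}$, and $\sup_{Q_{T^*}}|\phi|<1$.
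\end{theorem}

\begin{proof}
We first prove the implication
\begin{equation}\label{oneside}
\inf_{t<T^*}\int_\Omega(1+\phi(t))>0\quad\Longrightarrow\quad w\le C\ \text{ and }\ \mu\ge-C\ \text{ in }Q_{T^*}.
\end{equation}
Let $t_1<T^*$, and suppose that $M=\max_{\overline{Q_{t_1}}}\Theta_0$ is large. By Lemma \ref{maxprinc}, the maximum of $\Theta$ on $\overline{Q_{t_1}}$ exceeds $M-\frac14$. It is therefore attained at a point $z_*=(x_*,t_*)$ where $\phi_*>-\frac34$. Since $\Theta$ is bounded on $Q_{T^*/2}$, we may suppose that $t_*>T^*/2$.

After a translation in time, we apply Proposition \ref{key} at $z_*$, with $\tau_*=\min\{1,T^*/2\}$, $\beta=\beta(x_*)$ and the function $\Pi(x_*,\cdot)$. Hypothesis (i) follows from Lemma \ref{basic} and the Lipschitz continuity of $\beta$. Hypothesis (iii) follows from $\Theta\le\Theta(z_*)$, together with the regularity of $K$ and the Lipschitz dependence of $\Pi$ on $x$. For (ii), note that $f_1$ is bounded in $L^2$ and solves $\partial_tf_1-\Delta f_1=\chi S_2\in L^5$ for $\tau<\tau_*$. Interior estimates then bound it in the $2\alpha$-H\"older norm for $\tau<\tau_*/2$. In each case $L$ is independent of $t_1$ and $z_*$. We conclude that $f(z_*)\le C$, and hence $M\le\Theta(z_*)+\frac14\le C$.

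Thus $\Theta_0\le C$ in $Q_{T^*}$. Where $\phi\le-\frac12$, this means that $\mu\ge-C$, and then $f=g-K-\mu\le C$. Where $\phi\ge-\frac12$, it means that $f\le C$, and then $\mu=g-K-f\ge-C$. This proves \eqref{oneside}; if $\chi=0$, the bound on $w$ comes from Lemma \ref{basic}.

The argument only used \eqref{sys} and the bounds in Lemma \ref{basic}. These are invariant when all of $\phi,\mu,w,K,S_1,S_2$ change sign. So we also have
\begin{equation}\label{otherside}
\inf_{t<T^*}\int_\Omega(1-\phi(t))>0\quad\Longrightarrow\quad w\ge-C\ \text{ and }\ \mu\le C\ \text{ in }Q_{T^*}.
\end{equation}
Since $\ddt\int_\Omega\phi=\int_\Omega S_1\in L^1(0,T^*)$, the mean of $\phi$ has a limit as $t\to T^*$. Hence at least one of the assumptions in \eqref{oneside} and \eqref{otherside} holds. Suppose that it is the first. Then $w+\chi-\mu\le C$, and \ref{A3} gives $S_1\le C(1-\phi)$. By Gronwall's lemma, the second assumption holds as well. Conversely, the conclusion of \eqref{otherside} gives $S_1\ge-C(1+\phi)$, and so the first assumption. Therefore $\mu$ and $w$ are bounded, and so is $g(x,\phi)=\mu+K+f$.
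\end{proof}

\subsection{Global maximal regularity}

For systems, boundedness does not by itself imply regularity. We exclude singularities by means of the following Liouville theorem.

\begin{lemma}\label{liouville}
Let $\beta\ge C_1(1+\eps^5)$ be constant. Let $(\phi,w)$ be a bounded, uniformly Lipschitz solution (for the parabolic distance) of \eqref{sys} in $\R^N\times(-\infty,0]$, locally of class $W^{2,1}_p$, with $K=S_1=S_2=0$ and $\sup|\phi|<1$. Then $(\phi,w)$ is constant.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $M=\sup\Theta_0$. The error terms in \eqref{grads} now vanish. Where $\phi<-\frac12$, we deduce from \eqref{Thetat}, \eqref{grads} and $\lambda'<0$ that
\[
\partial_t\Theta_0-\dive\big((1+\tfrac1m)\nabla\Theta_0\big)=\lambda'\,\nabla\phi\cdot(\gamma\nabla\phi-\nabla\Theta_0)\le C|\nabla\Theta_0|^2 .
\]
Suppose that $\Theta_0\le M-\delta$ on $\{\phi\ge-\frac12\}$ for some $\delta>0$. For large $k$, the function $Z=e^{kM}-\max\{e^{k\Theta_0},e^{k(M-\delta/2)}\}$ is then a supersolution of a uniformly parabolic equation in divergence form, and $\inf Z=0$. By the weak Harnack inequality, its mean over $B_s\times(-2s^2,-s^2)$ tends to zero as $s\to\infty$. So the proportion of these cylinders on which $\phi\ge-\frac12$ tends to zero. This cannot happen for both $(\phi,w)$ and $(-\phi,-w)$. Changing signs if necessary, we may therefore assume that $\sup_{\{\phi\ge-1/2\}}\Theta_0=M$. Then $\sup\Theta=M$, while $\Theta\le M-\frac14$ where $\phi\le-\frac34$.

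\emph{Step 2.} Choose points at which $\Theta$ tends to $M$. We dilate the solution parabolically by factors $R_n\to\infty$, so large that these points become points $\bar z_n\to0$. Let $\phi_n,f_n,\Theta_n$ be the rescaled functions, and let $z_n=(x_n,t_n)$ maximise $\Theta_n(z)-|z-\bar z_n|^{2\alpha}$. Then $z_n\to0$ and $\Theta_n(z_n)\to M$. For large $n$ we have $\phi_n(z_n)>-\frac34$ and
\[
\Theta_n(z)\le\Theta_n(z_n)+\min\{1,|z-z_n|\}^{2\alpha}\qquad\text{for all }z .
\]
Proposition \ref{key} applies at $z_n$, with $\tau_*=1$ and $L$ independent of $n$. Indeed, (i) is immediate, and $f_1$ solves the heat equation with uniformly bounded data. The values $d=g'(\phi_n(z_n))$ are bounded. For small $s,\delta>0$, inequality \eqref{cover} therefore shows that the mean of
\[
|\phi_n-\phi_n(z_n)|^{10}+|f_n-f_n(z_n)|^{10}\qquad\text{over }B_s(x_n)\times(t_n-s^2,t_n-\delta s^2)
\]
is at most $C_\delta s^{4\alpha}$. We choose $\delta$ small, then $s$ small, and then let $n\to\infty$. Since $\phi$ and $f$ are bounded, we find that their mean square oscillation on $B_R\times(-R^2,0)$ is arbitrarily small along a sequence $R\to\infty$. The same holds for $\sigma=w+\chi\phi$. (If $\chi=0$, then $w$ is a bounded ancient solution of the heat equation, hence constant.)

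The pair $U=(\phi,\sigma)$ solves $\partial_tU=\dive(\mathsf M\nabla U)$, where $\mathsf M$ is a smooth, uniformly positive definite function of $\phi$ on its range. We use the $\eps$-regularity estimate of Giaquinta and Struwe \cite{GS}: there are $\eps_0,\gamma_0,C>0$ such that, if the mean square oscillation of $U$ on $B_R\times(-R^2,0)$ is at most $\eps_0$, then on $B_s\times(-s^2,0)$ it is at most $C(s/R)^{\gamma_0}$ for all $s\le R$. Letting $R\to\infty$, we see that $U$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{separation}, the matrix $\mathsf M$ is bounded and uniformly positive definite on $Q_{T^*}$, and $S_1,S_2$ are bounded. By \eqref{sys} and \eqref{Kt},
\[
\|\nabla\phi(t)\|_\infty+\|\partial_tK(t)\|_\infty\le C(1+\|\nabla V(t)\|_\infty).
\]
We claim that $\nabla V$ is bounded. It is continuous on $\overline\Omega\times[0,T^*)$, because $p>N+2$. If it is unbounded, there are points $(x_n,t_n)$, with $x_n\to\bar x$ and $t_n\to T^*$, such that
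\[
r_n^{-1}:=|\nabla V(x_n,t_n)|=\max_{\overline{Q_{t_n}}}|\nabla V|\to\infty .
\]
We rescale the solution on the double $X$ around $(x_n,t_n)$, by $r_n$ in space and $r_n^2$ in time. The rescaled spatial gradients are bounded. Equations \eqref{eq:phi} and \eqref{eq:sigma} are in divergence form with bounded fluxes, so the rescaled $\phi$ and $\sigma$ are also uniformly $\frac12$-H\"older in time. Hence the coefficients in \eqref{sysV} are equicontinuous, and the rescaled lower order terms tend to zero uniformly. The interior $W^{2,1}_p$ estimates for parabolic systems \cite{LSU} give locally uniform convergence of a subsequence of the rescaled $V$ and of their gradients. The rescaled metrics converge to the Euclidean one, and $K$ converges to a constant, which we absorb into $\mu$. The limit is a solution as in Lemma \ref{liouville}, with $\beta=\beta(\bar x)$ and $|\nabla V(0,0)|=1$. This contradiction proves the claim.

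Now $\phi$ is uniformly continuous on $Q_{T^*}$. Thus \eqref{sysV} is a linear parabolic system with continuous, symmetric, positive definite coefficient matrix, bounded right-hand side and homogeneous Neumann conditions. Maximal regularity \cite{DHP} and \ref{A5} give $V\in W^{2,1}_p(Q_{T^*})$. Since $K\in W^{2,1}_p(Q_{T^*})$ and $\beta\in W^{2,p}(\Omega)$, the identities $g(x,\phi)=\mu+K+\chi w$ and $\sigma=w+\chi\phi$ give the same regularity for $\phi$ and $\sigma$. In particular, $(\phi,\sigma)$ is separated and bounded in $W^{2-2/p,p}(\Omega)$ up to $T^*$, so $T^*=T$. Uniqueness follows from the local uniqueness recalled in Section \ref{sect:prel}.
\end{proof}

\end{document}
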